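# A short proof of the Hadwiger-type theorem for convex position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubard, Montejano, Mora and Suk proved that a generic family of noncrossing planar convex bodies is in convex position if and only if it can be ordered so that every triple is oriented counterclockwise. We give a direct proof. To show that a body sticks out of the convex hull of the others, we add the others one at a time and rotate a direction forward whenever it becomes blocked. One comparison of four angles shows that this rule always works.

## 1. The theorem

A *body* is a nonempty compact convex set in the plane. Families are finite and have at least three members. We use the definitions of [1].

- A family is *noncrossing* if $A\setminus B$ is connected for all members $A,B$.
- A family is *in convex position* if no member lies in the convex hull of the others.
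- A triple $(A,B,C)$ is *counterclockwise* if there are points $a\in A$, $b\in B$, $c\in C$ on the boundary of $\operatorname{conv}(A\cup B\cup C)$ such that $(a,b,c)$ is oriented counterclockwise.

The triples of an ordered family are always listed in increasing order.

The standing assumption of [1] is that no two bodies are tangent and no three share a tangent line. As spelled out in [2, §1.3] and [3, §2.2], this means:

> **(G)** No line supports two members at a common point, and no line supports three members.

**Theorem 1** (Hubard, Montejano, Mora and Suk [1, Theorem 3]). *A noncrossing family satisfying* (G) *is in convex position if and only if it has an ordering in which every triple is counterclockwise.*

The difficulty is that a triple of bodies, unlike a triple of points, can have both orientations.

### Previous work

The only earlier proof of the full theorem that I know is the original one. It takes a smallest subfamily whose hull contains another member $K$, and studies when removing a body disconnects a convex hull. It rests on three geometric assertions:

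1. A triple has both orientations exactly when one of its members disconnects its hull.
2. No member of the smallest subfamily disconnects its hull, and its members appear in a cyclic order along the boundary.
3. In a triple formed by $K$ and two consecutive members, no body disconnects the hull.

The resulting unique orientations are then chained around the hull to reach a contradiction. In [1], the first two assertions are stated without detailed proof, and the third is argued from minimality with the help of a figure.

Later work improved the Erdős–Szekeres bounds for which the theorem was designed. Fox, Pach, Sudakov and Suk [2] used a refined orientation for bodies sorted by their leftmost points. Dobbins, Holmsen and Hubard [3, 4] studied the graphs of support functions. When every triple has exactly one orientation, Theorem 1 also follows from the correspondence with generalized point configurations [3, §2.4] and Carathéodory's theorem for those configurations.

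I take the support-function viewpoint from [3]. Lemmas 3 and 4 below are versions of observations made there, and both are proved here from the definitions.

### What is new

The new part is the induction in Section 3. It needs no minimal subfamily, no notion of disconnecting a hull, and none of the assertions 1–3. It never asks whether a triple has one orientation or two. The only outside result used in this paper is that a point outside a compact convex set can be strictly separated from it by a line.

The induction does not use (G) either, so it proves a version of the theorem that is also valid for degenerate families (Theorem 2). Assumption (G) enters only in Section 4, where the two definitions of orientation are matched.

## 2. Directions

For a direction $u\in S^1$, let $h_A(u)=\max_{a\in A}\langle a,u\rangle$. Say that **$A$ beats $B$ at $u$** if $h_A(u)>h_B(u)$. By separation, a family is in convex position if and only if each member beats all the others at some direction.

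Call $(A,B,C)$ **positive** if there are directions $\alpha,\beta,\gamma$, in counterclockwise order, at which $A$, $B$, $C$ respectively beats the other two. We call these directions *witnesses*. Positivity is preserved by cyclic permutations of the triple.

**Theorem 2.** *A noncrossing family is in convex position if and only if it has an ordering in which every triple is positive.*

The noncrossing hypothesis is used only through the following lemma. An *arc* is any connected subset of $S^1$, possibly empty or the whole circle. The complement of an arc is an arc.

**Lemma 3.** *If $A\setminus B$ is connected, then the set $W$ of directions at which $A$ beats $B$ is an arc.*

*Proof.* The set $W$ is the union, over $p\in A\setminus B$, of the sets
$$W_p=\{u\in S^1:\langle p,u\rangle>h_B(u)\}.$$
Each $W_p$ is nonempty by separation. It is connected, being the intersection of the open half-circles $\{u:\langle p-b,u\rangle>0\}$ for $b\in B$. If $u\in W_p$, then $u\in W_q$ for all $q$ near $p$. So the component of $W$ containing $W_p$ is a locally constant function of $p$. Since $A\setminus B$ is connected, it is constant. ∎

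## 3. Proof of Theorem 2

If the family is in convex position, choose for each member a direction at which it beats all the others. Ordering these directions counterclockwise makes every triple positive.

Conversely, suppose that every triple is positive, and let $K$ be any member. Shift the ordering cyclically so that it reads $K,C_1,\dots,C_m$. All triples remain positive. We show by induction on $j$ that $K$ beats all of $C_1,\dots,C_j$ at some direction. For $j=2$, this holds because $(K,C_1,C_2)$ is positive.

Let $j\ge3$, suppose that $K$ beats $C_1,\dots,C_{j-1}$ at $\theta$, and put $B=C_j$. If $K$ also beats $B$ at $\theta$, we are done. Otherwise, take witnesses $(\kappa_i,\alpha_i,\beta_i)$ for each triple $(K,C_i,B)$ with $i<j$, and apply this rule:

> *Rotate counterclockwise from $\theta$, and let $\varphi$ be the first of $\kappa_1,\dots,\kappa_{j-1}$ that is met.*

Then $K$ beats $B$ at $\varphi$. Suppose that $K$ fails to beat some $A=C_i$, $i<j$, at $\varphi$. Write $(\kappa,\alpha,\beta)=(\kappa_i,\alpha_i,\beta_i)$. We have
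$$h_B(\theta)\ge h_K(\theta)>h_A(\theta),\qquad h_A(\varphi)\ge h_K(\varphi)>h_B(\varphi). \tag{1}$$
Since $K$ beats both $A$ and $B$ at $\kappa$, the directions $\theta,\varphi,\kappa$ are distinct. Measure angles counterclockwise from $\kappa$, with values in $[0,2\pi)$. Then $\theta<\varphi$ by the rule, and $\alpha<\beta$ by the definition of witnesses. By Lemma 3, each of the following two sets is an arc missing $\kappa$, and hence an interval.

- The set where $K$ fails to beat $A$ contains $\alpha$ and $\varphi$ but not $\theta$. Hence $\theta<\alpha$.
- The set where $K$ fails to beat $B$ contains $\theta$ and $\beta$ but not $\varphi$. Hence $\beta<\varphi$.

Therefore
$$\theta<\alpha<\beta<\varphi .$$
By (1) and the definition of witnesses, $B$ beats $A$ at $\theta$ and $\beta$, but not at $\alpha$ or $\varphi$. This contradicts Lemma 3. So $K$ beats all of $C_1,\dots,C_j$ at $\varphi$, which completes the induction. ∎

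## 4. Proof of Theorem 1

Theorem 1 follows from Theorem 2 once we match the two definitions of orientation.

**Lemma 4.** *Under* (G), *a triple $(A,B,C)$ is positive if and only if it is counterclockwise.*

*Proof.* First consider three points $a,b,c$. Suppose that, among these three, they are the unique farthest points in directions $\alpha,\beta,\gamma$ respectively. Then none lies between the other two, so they form a triangle. The open cones of outer normals at the vertices of a triangle are disjoint and occur in the same cyclic order as the vertices. Hence
$$(a,b,c)\text{ is counterclockwise}\iff(\alpha,\beta,\gamma)\text{ is counterclockwise}. \tag{2}$$

Let $H=\operatorname{conv}(A\cup B\cup C)$. Given witnesses $\alpha,\beta,\gamma$, take farthest points $a\in A$, $b\in B$, $c\in C$ in these respective directions. They lie on $\partial H$, and they are counterclockwise by (2).

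Conversely, let $a\in A$, $b\in B$, $c\in C$ be counterclockwise points of $\partial H$, and let $\ell$ be a line supporting $H$ at $a$. It supports each of the three bodies that it meets, so by (G) it misses one of $B,C$, say $C$. Then $\ell\cap\operatorname{conv}(B\cup C)=\ell\cap B$, and by (G) this set does not contain $a$. Thus $a\notin\operatorname{conv}(B\cup C)$, and separation gives a direction $\alpha$ with
$$\langle a,\alpha\rangle>\max\{h_B(\alpha),h_C(\alpha)\}.$$
At $\alpha$, the body $A$ beats $B$ and $C$, and $a$ is the unique farthest of $a,b,c$. Choose $\beta$ for $b$ and $\gamma$ for $c$ in the same way. By (2), these three directions are witnesses. ∎

## 5. Remarks

**Degenerate families.** Assumption (G) cannot simply be dropped from Theorem 1. Three disjoint unit discs with collinear centres form a counterclockwise triple that is not in convex position. Theorem 2 shows that replacing "counterclockwise" by "positive" removes the need for any such assumption.

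**What the induction uses.** Section 3 uses neither convexity nor continuity. It applies unchanged to any finite family of real functions on the circle for which every set $\{f>g\}$ is an arc. To show that $K$ beats all other members somewhere, it uses only the triples containing $K$, and the direction it finds is one of their given witnesses.

## References

[1] A. Hubard, L. Montejano, E. Mora and A. Suk, *Order types of convex bodies*, Order 28 (2011), 121–130. arXiv:1010.4613.

[2] J. Fox, J. Pach, B. Sudakov and A. Suk, *Erdős–Szekeres-type theorems for monotone paths and convex bodies*, Proc. London Math. Soc. 105 (2012), 953–982. arXiv:1105.2097.

[3] M. G. Dobbins, A. F. Holmsen and A. Hubard, *The Erdős–Szekeres problem for non-crossing convex sets*, Mathematika 60 (2014), 463–484. arXiv:1305.2266.

[4] M. G. Dobbins, A. F. Holmsen and A. Hubard, *Regular systems of paths and families of convex sets in convex position*, Trans. Amer. Math. Soc. 368 (2016), 3271–3303. arXiv:1307.0909.

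Theorem and section numbers in citations refer to the arXiv versions.
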